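# Approximate-EFX Allocations beyond Additive Valuations: A Sharp Information Threshold at One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much must be learned about $n$ agents with non-additive valuations in order to divide $m$ goods among them in an $\alpha$-EFX way. The algorithm knows how each agent ranks the single goods, and may query her value for bundles. For subadditive valuations and every fixed $n$, we show that the answer jumps at $\alpha=1/2$. The number of queries needed is $\Theta(\log m)$ for every $\alpha<1/2$, and $\Theta(m)$ for every $\alpha$ strictly between $1/2$ and $\alpha_0\approx0.5897$. The linear lower bound holds for all $\alpha>1/2$, even for randomized algorithms. For XOS valuations, and hence for submodular ones, there is no such jump: $\Theta(\log m)$ queries are necessary and sufficient for all $\alpha<\alpha_0$. For two agents, $\alpha_0$ can be replaced by $1$. All our upper bounds are polynomial in $n$.

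## 1 Introduction

An allocation of indivisible goods is *envy-free up to any good* (EFX) if no agent prefers another agent's bundle once an arbitrary good has been removed from it [Caragiannis et al., 2019]. For additive valuations the existence of such allocations is open, and the best known multiplicative approximation is $1/\sqrt2$ [Afshinmehr et al., 2026]. For submodular and subadditive valuations, EFX allocations need not exist [Akrami et al., 2026; Mackenzie and Suzuki, 2026], so approximation is unavoidable. The standard guarantee for these classes is $1/2$ [Plaut and Roughgarden, 2020].

Such guarantees are only useful if the agents can supply the information that they require. Filos-Ratsikas, Kalantzis and Voudouris [2026] studied this issue for additive valuations. They showed that rankings of the goods, together with $O(n+\log^2m)$ value queries per agent, give a constant approximation. They also showed that a nearly logarithmic number of queries is necessary. Their paper ends by asking what information is needed for submodular or subadditive valuations. The question is more pressing there, since one valuation consists of exponentially many numbers. We study it in the following form.

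> *For which valuation classes, and for which values of $\alpha$, can an $\alpha$-EFX allocation be found with far fewer queries than there are goods?*

### 1.1 The Model

There is a set $N$ of $n\ge2$ agents and a set $G$ of $m>n$ goods. Agent $i$ has a monotone valuation $v_i:2^G\to\mathbb R_{\ge0}$ with $v_i(\varnothing)=0$. We write $v_i(g)$ for $v_i(\{g\})$. A valuation $v$ is

- *subadditive* if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$;
- *XOS* if it is a pointwise maximum of non-negative additive valuations;
- *submodular* if $v(S\cup S')+v(S\cap S')\le v(S)+v(S')$ for all $S,S'$.

Submodular valuations are XOS, and XOS valuations are subadditive [Lehmann et al., 2006]. All valuations in this paper are subadditive.

A *partial allocation* consists of disjoint bundles $X_1,\dots,X_n$. The remaining goods form the *pool* $P$. An *allocation* is a partial allocation with an empty pool. A *trim* is a set $X_j\setminus\{g\}$ with $g\in X_j$. An allocation is *$\alpha$-EFX* if $v_i(X_i)\ge\alpha\,v_i(S)$ for every agent $i$ and every trim $S$.

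An algorithm is given each agent's ranking of the goods by the values $v_i(g)$, with ties broken in a fixed way. A *query* names an agent $i$ and a bundle $S$, and returns $v_i(S)$. The *query complexity* of $\alpha$-EFX for a valuation class is the least worst-case total number of queries made by a deterministic algorithm that always returns an $\alpha$-EFX allocation.

### 1.2 Our Contribution

Let $\alpha_0\approx0.5897$ be the real root of $2\alpha^3+\alpha=1$. Our main result determines exactly how far a sublinear number of queries can go for subadditive valuations.

**Informal Theorem 1.** *Fix $n$ and $\alpha$. For subadditive valuations, the query complexity of $\alpha$-EFX is $\Theta(\log m)$ if $0<\alpha<1/2$, and $\Theta(m)$ if $1/2<\alpha<\alpha_0$. No algorithm with $o(m)$ queries, randomized or not, guarantees any $\alpha>1/2$.*

Thus $1/2$ is an information barrier, and crossing it increases the number of queries exponentially. Our second result shows that the barrier is absent in the next smaller class.

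**Informal Theorem 2.** *Fix $n$ and $0<\alpha<\alpha_0$. For XOS valuations, and for submodular valuations, the query complexity of $\alpha$-EFX is $\Theta(\log m)$.*

For two agents, both theorems hold with $1$ in place of $\alpha_0$ (Section 5). The table summarizes the bounds for fixed $n$ and $\alpha$.

| Valuations | $0<\alpha<1/2$ | $1/2<\alpha<\alpha_0$ | $\alpha_0\le\alpha<1$, two agents |
|---|---|---|---|
| Submodular or XOS | $\Theta(\log m)$ | $\Theta(\log m)$ | $\Theta(\log m)$ |
| Subadditive | $\Theta(\log m)$ | $\Theta(m)$ | $\Theta(m)$ |

The threshold has the following explanation. Below $1/2$, it is enough to control the values of whole bundles, which binary search can do. Above $1/2$, one must control their trims. For a subadditive valuation, any single trim may be worth twice as much as all the others. For an XOS valuation, a large bundle always has a large piece whose removal costs little, and this can replace the inspection of individual trims.

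The best published guarantee for these classes that we know of is $1/2$, so the upper bounds above $1/2$ include a proof of existence. Our emphasis is on the number of queries. We do not improve the $1/\sqrt2$ guarantee for additive valuations, and we do not determine the best $\alpha$ that is achievable with unlimited information.

### 1.3 Related Work and Discussion

The combination of rankings and value queries comes from the study of distortion [Amanatidis et al., 2021]. Filos-Ratsikas et al. [2026] brought it to EFX, with queries about single goods, and suggested bundle queries for richer valuations. Bundle queries are indeed necessary, since in our hard instances the values of single goods reveal nothing.

Oh et al. [2021] obtained logarithmic query bounds for the weaker notion EF1 with few agents, and a linear lower bound for *exact* EFX with additive valuations. Recent work on EF1 with few queries includes Dupré la Tour and Igarashi [2026] and Lin et al. [2026]. Plaut and Roughgarden [2020] showed that exact EFX requires exponentially many queries for two identical submodular agents. Our linear lower bound uses the same family of partitions as theirs, with a different distribution of values. A polynomial-time algorithm for $1/2$-EFX is due to Chan et al. [2019]. For subadditive valuations, $\alpha$-EFX allocations may fail to exist when $\alpha>2^{-1/6}$ [Mackenzie and Suzuki, 2026].

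Our algorithms use several known ideas. Envy-cycle elimination is due to Lipton et al. [2004]. Letting an agent replace her bundle by an envied good goes back to the $1/2$-EFX algorithms above. Taking a minimal envied subset of the pool, and forcing multiplicative progress, are from Chaudhury et al. [2021]. Treating the holders of single goods separately, so that the remaining goods become small, follows Amanatidis et al. [2020, 2024].

## 2 Warm-up: Below One Half

We first set up the tools that all our algorithms share. Fix $\varepsilon\in(0,1/2]$ and let $\lambda=1+\varepsilon$. Each agent $i$ has a *threshold* $T_i$, which never decreases. We say that $i$ *envies* a set $S$ if $v_i(S)>T_i$. This may also apply to her own bundle.

**The initial state.** Let $H_i$ be the set of agent $i$'s top $n$ goods, and let $V_i=v_i(G\setminus H_i)$. The agents pick one good each, in a fixed order. Agent $i$ picks a good of $H_i$, so its value $b_i$ is at least her value for any good outside $H_i$. We set

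$$T_i=\max\{\lambda b_i,\;V_i/(5n)\}.$$

If $V_i/(5n)>\lambda b_i$, the agent is *waiting* until her threshold first changes.

**Promotions.** Thresholds change only through *promotions*. In an ordinary promotion, agent $i$ receives a set $S$ that she envies, and her threshold becomes $\lambda v_i(S)$. Section 3 uses a second kind, for a constant $c\in[1/2,1]$. There she receives a set $S$ with $v_i(S)>cT_i$, and her threshold becomes $\lambda v_i(S)/c$. In both cases the new threshold exceeds $\lambda$ times the old one, and lies between $v_i(S)$ and $3v_i(S)$.

The initial thresholds are chosen so that the number of promotions does not depend on $m$.

**Lemma 2.1.** *Each agent is promoted $O(\varepsilon^{-1}n\log n)$ times.*

*Proof.* Consider the threshold $T_i>0$ just after a promotion with a set $S$. If $v_i(S)\le2V_i$, then $T_i\in[V_i/(5n),\,6V_i]$.

Otherwise $S$ meets $H_i$. Let $g$ be the agent's best good in $S\cap H_i$. Subadditivity gives

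$$v_i(S)\le n\,v_i(g)+V_i\le n\,v_i(g)+v_i(S)/2,$$

so $T_i\in[v_i(g),\,6n\,v_i(g)]$.

All her thresholds after promotions therefore lie in $n+1$ intervals, each with endpoints in ratio at most $30n$. Each interval contains at most $1+\log_\lambda(30n)$ of these thresholds. ∎

A waiting agent's threshold is not backed by her bundle. The next lemma shows that nobody is still waiting when our procedures stop.

**Lemma 2.2.** *If agent $i$ values the pool at most $T_i$ and every trim at most $2T_i$, then she is not waiting.*

*Proof.* A nonempty set $X_j\setminus H_i$ consists of one good worth at most $b_i\le T_i$ and a subset of a trim. It is therefore worth at most $3T_i$. Adding the pool, we get $V_i\le(3n+1)T_i\le4nT_i$. A waiting agent has $V_i=5nT_i>0$. ∎

We next describe a version of envy-cycle elimination that adds many goods at a time. The *envy graph* on $W\subseteq N$ has an arc $i\to j$, possibly a loop, whenever $i$ envies $X_j$. To *rotate* a cycle is to give each of its agents the bundle she points to, and to promote her.

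**Procedure Fill$(W,d)$.** The input includes a designated agent $d\in W$. While $P\ne\varnothing$, do the following.

1. If the envy graph on $W$ has a cycle, rotate it.
2. Otherwise, choose a vertex $s$ with no incoming arc from which $d$ is reachable, possibly $s=d$.
   - (a) If no agent of $W$ envies $X_s\cup P$, add $P$ to $X_s$.
   - (b) Otherwise, order $P$ arbitrarily. Use binary search to find the shortest prefix $E$ such that some agent of $W$ envies $X_s\cup E$, and add $E$ to $X_s$. If $d$ envies the new bundle, rotate the cycle formed by a simple path from $s$ to $d$ and the arc $d\to s$.

The path in Step 2(b) still exists after the addition, since no threshold and no other bundle has changed.

**Lemma 2.3.** *Suppose that whenever Step 2 is executed, every good in the pool is worth at most $\gamma T_i$ to each $i\in W$. Then Fill empties the pool, and:*

1. *a bundle that has just been enlarged is worth at most $(1+\gamma)T_i$ to each $i\in W$;*
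2. *between two promotions of an agent, her bundle only grows;*
3. *if $d$ is never promoted, she values every enlarged bundle at most $T_d$;*
4. *each agent answers $O(\varepsilon^{-1}n^3\log n\log m)$ queries.*

*These claims also hold if other promotions, each costing $O(1)$ queries per agent, are performed between the iterations.*

*Proof.* After Step 2(a), nobody in $W$ envies the enlarged bundle. After Step 2(b), nobody in $W$ envies it once the last good of $E$ is removed. Subadditivity gives the first claim. The second and third claims are immediate from the procedure.

While no agent is promoted, thresholds are fixed and bundles grow, so no arc disappears. Each execution of Step 2(b) gives an incoming arc to a vertex that had none. Hence there are $O(n)$ iterations between consecutive promotions, and $O(\varepsilon^{-1}n^3\log n)$ in total by Lemma 2.1.

An iteration costs $O(\log m)$ queries per agent. The envy graph is maintained by querying each bundle when it is formed. ∎

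**Theorem 2.4.** *For subadditive valuations, a $\frac1{2(1+\varepsilon)}$-EFX allocation can be computed with $O(\varepsilon^{-1}n^3\log n\log m)$ queries per agent.*

*Proof.* Run Fill$(N,d)$ from the initial state, for any $d$, with one extra rule before each iteration. As long as some agent envies her top-ranked good in the pool, she returns her bundle to the pool, takes that good, and is promoted.

Lemma 2.3 applies with $\gamma=1$. At the end, every bundle is a singleton or is worth at most $2T_i$ to every agent $i$. By Lemma 2.2, no agent is waiting, so $v_i(X_i)\ge T_i/\lambda$ for all $i$. Every trim is therefore worth at most $2\lambda\,v_i(X_i)$ to agent $i$. ∎

The logarithmic dependence on $m$ cannot be improved, even for a small subclass of the submodular valuations.

**Theorem 2.5.** *Let $\alpha\in(0,1]$ and $h=\lfloor1/\alpha\rfloor+1$. Every deterministic $\alpha$-EFX algorithm makes more than $\log_2\frac m{n(h+1)}$ queries in the worst case, even when all agents share one matroid rank function.*

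*Proof.* For a hidden set $H$ of $h$ goods, let $v(S)=|S\cap H|$ if $S\subseteq H$, and let $v(S)=|S\cap H|+1$ otherwise. This is the rank function of a partition matroid. Every good has value $1$, so the rankings do not depend on $H$.

An adversary keeps a candidate set $C$, initially $G$. On a query $S$ with $|S\cap C|\ge|C|/2$, it replaces $C$ by $C\cap S$ and answers $h+1$. On any other query it replaces $C$ by $C\setminus S$ and answers $1$, or $0$ if $S$ is empty.

Suppose that the algorithm stops after at most $\log_2\frac m{n(h+1)}$ queries. Then $|C|\ge n(h+1)$, so some output bundle $X_j$ contains at least $h+1$ goods of $C$. Choose $H\subsetneq X_j\cap C$. All the answers are correct for this $H$. Every agent other than $j$ has value at most $1$, while $X_j$ has a trim worth at least $h>1/\alpha$. ∎

## 3 Above One Half

To pass $1/2$ we need to control trims, and we isolate this task in one subroutine. Let $A$ and $S$ be disjoint sets of goods such that some agent of $W$ envies $A\cup S$. A *reduction of $S$ over $A$ for $W$* is a set $E\subseteq S$ such that

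- some agent of $W$ envies $A\cup E$, and
- $v_i\big((A\cup E)\setminus\{g\}\big)\le\lambda T_i$ for all $i\in W$ and all $g\in E$.

A *scan* finds a reduction with $|S|$ queries per agent. It goes through the goods of $S$ once, and deletes a good whenever some agent of $W$ envies the union of $A$ with what would remain. By monotonicity, no agent of $W$ envies the result after any further deletion from $E$.

Let $r=1/\alpha_0\approx1.6956$ and $c=r-1$. Then $r^2(r-1)=2$, and so

$$rc=\frac2r>1,\qquad 1+\frac1r<r,\qquad \lambda<r. \tag{1}$$

**The Anchor-and-Complete algorithm.** The algorithm has two phases. Phase 1 allows an agent to hold a single good worth somewhat less than her threshold. This makes all the goods left in the pool small. Phase 2 allocates the pool in one of four ways, depending on who would accept it as a bundle.

Phase 1 starts from the initial state, in which the agents who are not waiting are called *full*. It applies the following rules until neither is applicable.

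- **Rule 1.** If some agent envies $P$, compute a reduction $E$ of $P$ over $\varnothing$ for $N$. An agent who envies $E$ returns her bundle to the pool, takes $E$, and is promoted. She is now *full*.
- **Rule 2.** Otherwise, if some agent $i$ has $v_i(g)>cT_i$ for her top-ranked good $g$ in the pool, she returns her bundle to the pool and takes $\{g\}$. She is promoted to the threshold $\lambda v_i(g)/c$. She is now *anchored*, and $a_i=g$ is her *anchor*.

Each application is a promotion, so Phase 1 terminates by Lemma 2.1.

**Lemma 3.1.** *At the end of Phase 1, every agent is full or anchored. Moreover, for every agent $i$:*

- **(S1)** *every trim is worth at most $\lambda T_i$;*
- **(S2)** *the pool and every anchor are worth at most $T_i$, and every good in the pool is worth at most $cT_i$;*
- **(S3)** *$v_i(X_i)\ge T_i/\lambda$ if $i$ is full, and $v_i(X_i)\ge cT_i/\lambda$ if $i$ is anchored.*

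*Proof.* Every bundle is a singleton or a reduction, and thresholds never decrease. This gives (S1).

The bounds on the pool and on its goods hold because neither rule applies. An anchor is taken from a pool that nobody envies, so it is worth at most $T_i$ to every agent $i$ from then on. This gives (S2).

By Lemma 2.2, no agent is waiting. Property (S3) follows from the way the thresholds are set. ∎

Phase 2 is described in the proof of the following theorem.

**Theorem 3.2.** *For subadditive valuations, Anchor-and-Complete returns an $\frac{\alpha_0}{(1+\varepsilon)^2}$-EFX allocation. It uses $O(\varepsilon^{-1}n^2\log n)$ reductions and $O(\varepsilon^{-1}n^3\log n\log m)$ further queries per agent.*

*Proof.* Call agent $i$ *satisfied* if every trim is worth at most $\lambda^2r\,v_i(X_i)$ to her. Each of the following conditions is sufficient for this:

- **(F)** $v_i(X_i)\ge T_i/\lambda$, and every trim is worth at most $rT_i$;
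- **(L)** $v_i(X_i)\ge T_i/(\lambda r)$, and every trim is worth at most $\lambda T_i$.

By (1), (S1) and (S3), all agents meet (L) at the end of Phase 1, and the full agents also meet (F).

Let $D$ be the set of anchored agents. Say that agent $i$ *accepts* a set $S$ if $v_i(S)\ge T_i/r$. Let $Q$ be the smallest set of agents that contains everyone who accepts $P$, and everyone who accepts the bundle of a member of $Q$. We distinguish four cases.

**Case 1: $|D|\le1$.** Run Fill$(N,d)$, where $d$ is the anchored agent if there is one, and is arbitrary otherwise. By (S2), Lemma 2.3 applies with $\gamma=c$. So every enlarged bundle is worth at most $(1+c)T_i=rT_i$ to each agent $i$. Every agent who was full, or who is promoted during Fill, meets (F).

If $d$ is anchored and is never promoted, she keeps her anchor and values every enlarged bundle at most $T_d$. She therefore meets (L).

**Case 2: $|D|\ge2$ and $D\cap Q\ne\varnothing$.** There is a sequence of agents $i_0,\dots,i_k$ with $i_0\in D$, in which $i_t$ accepts $X_{i_{t+1}}$ for $t<k$ and $i_k$ accepts $P$. Take a shortest such sequence. Its agents are distinct, and only $i_0$ is anchored.

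Give each of these agents the set she accepts. This leaves only the anchor of $i_0$ unallocated. Add it to the bundle of another anchored agent.

The new bundles are $P$ and a pair of anchors. By (S2), their trims are worth at most $T_i$ to every agent $i$. Each agent on the sequence has value at least $T_i/r$, and no other agent has lost a good. So all agents meet (L).

**Case 3: $Q\ne\varnothing$ and $D\cap Q=\varnothing$, with $|D|\ge2$.** Run Fill$(Q,d)$ for any $d\in Q$. All agents of $Q$ are full, so they meet (F) as in Case 1.

An agent $i\notin Q$ accepts neither $P$ nor any bundle held in $Q$ at the end of Phase 1. Every bundle that Fill produces is contained in the union of $P$ and one such bundle. By subadditivity and (1), she values it at less than

$$\frac{2T_i}r=rc\,T_i.$$

All other trims are worth at most $\lambda T_i\le\lambda rc\,T_i$ to her. Since $v_i(X_i)\ge cT_i/\lambda$, she is satisfied.

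**Case 4: $Q=\varnothing$ and $|D|\ge2$.** Now $v_i(P)<T_i/r$ for every agent $i$. We distribute the pool over the anchors, without changing any threshold. Let $U=D$, and repeat the following round while $U\ne\varnothing$.

1. Let $F$ be the current pool, and consider the agents $j\in U$ in turn.
   - If no agent of $U$ envies $\{a_j\}\cup F$, give $F$ to $j$. Give to each agent $j'$ considered earlier in this round her set $E_{j'}$, and stop the algorithm.
   - Otherwise, let $E_j$ be a reduction of $F$ over $\{a_j\}$ for $U$, and remove $E_j$ from $F$.
2. If the algorithm has not stopped, then for each $j\in U$ choose an agent $\sigma(j)\in U$ who envies $\{a_j\}\cup E_j$. The map $\sigma$ has a cycle. For every $j$ on it, give $\{a_j\}\cup E_j$ to $\sigma(j)$ in place of her anchor. Remove the agents of the cycle from $U$. The sets $E_j$ of the remaining agents stay in the pool.

If $U$ becomes empty, add what is left of the pool to any bundle that contains an anchor.

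Every new bundle consists of one anchor and a subset of the pool left by Phase 1. By (S2) and (1), it is worth at most $T_i+T_i/r\le rT_i$ to every agent $i$. Hence the full agents meet (F). So do the agents who left $U$, since each of them holds a bundle worth more than her threshold.

Finally, consider an agent $i$ who is still in $U$ at the end. She has kept her anchor, and she belonged to $U$ whenever a new bundle was formed. She values the bundle that received $F$ at most $T_i$. Every other new bundle has the form $\{a_j\}\cup E_j$. Deleting a good of $E_j$ from it leaves value at most $\lambda T_i$, by the definition of a reduction. Deleting $a_j$ leaves a subset of the pool of Phase 1, worth at most $T_i$. So she meets (L).

In all four cases the pool is emptied and every agent is satisfied.

It remains to count. By Lemma 2.1, Phase 1 applies its rules $O(\varepsilon^{-1}n^2\log n)$ times. Each application uses at most one reduction and $O(1)$ other queries per agent. The set $Q$ is determined by the values of the $n$ bundles and of the pool. Fill is covered by Lemma 2.3. Case 4 has at most $n$ rounds, each with at most $n$ reductions and $O(n)$ other queries per agent. ∎

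With scans as reductions, the algorithm makes $O(m)$ queries for fixed $n$ and $\varepsilon$. We now show that this is necessary for any $\alpha$ above $1/2$.

**Theorem 3.3.** *Let $\alpha>1/2$, and let $k=\lfloor(m-n+1)/2\rfloor\ge40$. Consider a randomized algorithm that makes at most $k/40$ queries. There is an instance with identical subadditive valuations on which it returns an $\alpha$-EFX allocation with probability less than $1/4$.*

*Proof.* Fix disjoint sets $\Gamma$ and $M$ of $n-2$ and $2k+1$ goods. At most one good lies outside both, and it will be worthless. For a family $\mathcal F$ of $k$-subsets of $M$, define on the subsets of $M$

$$w(S)=\begin{cases}0&\text{if }S=\varnothing,\\2&\text{if }|S|>k\text{ or }S\in\mathcal F,\\1&\text{otherwise.}\end{cases}$$

The function $w$ is monotone. It is subadditive because its values on nonempty sets lie in $\{1,2\}$. Give every agent the subadditive valuation

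$$v(S)=4|S\cap\Gamma|+w(S\cap M).$$

The values of single goods, and hence the rankings, do not depend on $\mathcal F$.

Consider an $\alpha$-EFX allocation. At least two agents have no good of $\Gamma$, and so have value at most $2<4\alpha$. Hence every good of $\Gamma$ is alone in its bundle. The two remaining agents split $M$ into sets $A$ and $B$ with $|A|\le k<|B|$.

If $A\notin\mathcal F$, the holder of $A$ has value at most $1<2\alpha$, so no proper subset of $B$ has value $2$. One of the following must therefore hold:

- (i) $A\in\mathcal F$;
- (ii) $|B|=k+1$, and none of the $k+1$ subsets of $B$ of size $k$ belongs to $\mathcal F$.

Now put each $k$-subset of $M$ into $\mathcal F$ independently with probability $p=4/k$. By averaging, it suffices to bound the success probability of a deterministic algorithm.

Run that algorithm on the instance with $\mathcal F=\varnothing$. This fixes a sequence of queries and an output. On the random instance, the run is the same unless $S\cap M\in\mathcal F$ for one of these queries $S$. That event has probability at most $pk/40=1/10$.

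For the fixed output, (i) has probability at most $p\le1/10$, and (ii) has probability at most $(1-p)^{k+1}\le e^{-4}$. The success probability is therefore at most $1/5+e^{-4}<1/4$. ∎

Theorems 2.4, 2.5, 3.2 and 3.3 together prove Informal Theorem 1.

**Corollary 3.4.** *For fixed $n$ and $\alpha$, the query complexity of $\alpha$-EFX for subadditive valuations is $\Theta(\log m)$ if $0<\alpha<1/2$, and $\Theta(m)$ if $1/2<\alpha<\alpha_0$.*

## 4 XOS Valuations

Reductions are the only part of Anchor-and-Complete that needs more than logarithmically many queries. For XOS valuations they can be found much faster, by deleting many goods at once.

**Lemma 4.1.** *For XOS valuations, a reduction can be computed with $O(\varepsilon^{-2}\log m)$ queries per agent.*

*Proof.* Let $K=\lceil1/\varepsilon\rceil+1$, so that $(1-1/K)\lambda\ge1$. We shrink $S$ while maintaining that some agent of $W$ envies $A\cup S$.

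Suppose that $|S|\ge K$ and that some $i\in W$ has $v_i(A\cup S)>\lambda T_i$. Split $S$ into $K$ blocks whose sizes differ by at most one. Since $v_i$ is XOS, there is a non-negative additive function $f\le v_i$ with $f(A\cup S)=v_i(A\cup S)$. The block $B$ of least $f$-value satisfies

$$v_i\big((A\cup S)\setminus B\big)\ \ge\ f(A\cup S)-f(B)\ \ge\ \Big(1-\frac1K\Big)v_i(A\cup S)\ >\ T_i.$$

The algorithm does not need to know $f$. It queries agent $i$ for all $K$ choices of block, and deletes a block whose removal leaves a set that she envies.

Each such step removes at least $\lfloor|S|/K\rfloor\ge|S|/(2K)$ goods. So there are $O(K\log m)$ steps, each with at most $K+1$ queries per agent.

When no further step is possible, there are two possibilities. If every $i\in W$ has $v_i(A\cup S)\le\lambda T_i$, then $S$ is itself a reduction, by monotonicity. Otherwise $|S|<K$, and a scan finishes the task. ∎

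Combining Lemma 4.1 with Theorem 3.2 gives the following bound.

**Theorem 4.2.** *For XOS valuations, an $\frac{\alpha_0}{(1+\varepsilon)^2}$-EFX allocation can be computed with $O(\varepsilon^{-3}n^3\log n\log m)$ queries per agent.*

The instances of Theorem 2.5 are submodular, so we obtain Informal Theorem 2.

**Corollary 4.3.** *For fixed $n$ and $0<\alpha<\alpha_0$, the query complexity of $\alpha$-EFX is $\Theta(\log m)$, both for XOS and for submodular valuations.*

## 5 Two Agents

With two agents, the same tools reach every factor below $1$.

**Theorem 5.1.** *For $n=2$, a $(1+\varepsilon)^{-2}$-EFX allocation can be computed with $O(m/\varepsilon)$ queries for subadditive valuations, and with $O(\varepsilon^{-3}\log m)$ queries for XOS valuations.*

*Proof.* Agent 1 divides the goods and agent 2 chooses. Write $v=v_1$, and let $g$ be agent 1's second-ranked good. Start with

$$R=\{g\},\qquad S=G\setminus R,\qquad T=\max\{\lambda v(g),\,V_1/10\}.$$

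Repeat the following steps. At the start of each repetition, $v(R)\le v(S)$.

1. If $v(S)\le T$, stop.
2. Replace $S$ by a reduction of $S$ over $\varnothing$ for agent 1, and set $R=G\setminus S$. If $v(R)\le T$, stop.
3. Both sets are now worth more than $T$. Name them so that $v(R)\le v(S)$, and set $T=\lambda v(R)$.

Step 3 is a promotion, so by Lemma 2.1 there are $O(1/\varepsilon)$ repetitions, each with at most one reduction.

At either stop, every trim of $S$ or $R$ is worth at most $\lambda T$, and $v(S)\ge v(R)$. Lemma 2.2, applied with $b_1=v(g)$, shows that agent 1 is not waiting. Since $R$ has only grown since $T$ was last set, $v(R)\ge T/\lambda$.

Agent 1 is therefore $\lambda^{-2}$-EFX with either set. Agent 2 takes the set she prefers, and has no envy. The query bounds follow by using scans or Lemma 4.1. ∎

**Corollary 5.2.** *For two agents, Corollaries 3.4 and 4.3 hold with $1$ in place of $\alpha_0$.*

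## 6 Future Directions

The most important open problem is to find the best factor that can be guaranteed with unlimited information. For subadditive valuations it lies between $\alpha_0$ and $2^{-1/6}$. In the proof of Theorem 3.2, only Case 3 needs $r^2(r-1)\ge2$. Every other step works as soon as $r(r-1)\ge1$, which corresponds to the factor $(\sqrt5-1)/2$. We were not able to handle Case 3 at that value.

It would also be interesting to know whether XOS valuations have an information threshold of their own, or whether $O(\log m)$ queries always come arbitrarily close to the best possible factor. For subadditive valuations, our results leave open the query complexity at exactly $\alpha=1/2$. Finally, our bounds are tight in $m$, but we have not tried to optimize their dependence on $n$.
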